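# A converse to the Lind–Malkiewich theorem, and exact criteria for composing Becker–Gottlieb transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind and Malkiewich proved that the free loop transfer determines the Becker–Gottlieb transfer. We prove the converse for targets with finite fundamental groups. For such targets, their identity also characterizes the free loop transfer, up to loop reversal and phantom maps. We deduce necessary and sufficient conditions for Becker–Gottlieb transfers to compose. Finally, we construct arbitrarily highly connected fibrations whose transfers fail to compose in every nonzero homology theory.

## 1. Introduction

Write $\mathbb S[X]=\Sigma^\infty_+X$ and $\otimes$ for the smash product. Let $c:X\to LX$ be the inclusion of constant loops, $e:LX\to X$ evaluation at the basepoint, $\rho:LX\to LX$ loop reversal, and $r:X\to *$ the projection. For a pointed space $U$, let $q:\mathbb S[U]\to\Sigma^\infty U$ be the quotient map. Let $i:\mathbb S^n\to\mathbb S[S^n]$ be the map with $qi=1$ and $ri=0$.

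A map of spaces and its stabilization have the same name. Equalities of stable maps hold in the homotopy category, and permutations of factors are suppressed.

A map $f:E\to B$ is *perfect* if its homotopy fibres are finitely dominated. It then has a Becker–Gottlieb transfer and a free loop transfer,
$$\tau(f):\mathbb S[B]\to\mathbb S[E],\qquad \tau_L(f):\mathbb S[LB]\to\mathbb S[LE].$$
A pair of perfect maps $X\xrightarrow{f}Y\xrightarrow{g}Z$ *composes* if its defect $D(f,g)=\tau(gf)-\tau(f)\tau(g)$ is zero.

### Previous results

The main theorem of Lind and Malkiewich [LM, Theorem 1.2] is
$$e\,\tau_L(f)\,c=\tau(f).\tag{1}$$
Since $\tau_L$ is functorial, it gives
$$D(f,g)=e\,\tau_L(f)\,(1-ce)\,\tau_L(g)\,c.\tag{2}$$
So $(f,g)$ composes if either strengthening of (1), $e\tau_L(f)=\tau(f)e$ or $\tau_L(g)c=c\tau(g)$, holds. Lind and Malkiewich prove the second for smooth bundles of closed manifolds, and note that the first can fail for covering spaces.

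Carmeli, Cnossen, Ramzi and Yanovski [CCRY] extended (1) to general coefficients, proved a character formula, and gave sufficient conditions for composition. Klein, Malkiewich and Ramzi [KMR] proved that $D(f,g)$ vanishes on $\pi_0$. Raptis [R, Theorem 4.2] found a condition in $A$-theory that would have to hold if all pairs composed. Naef and Stoll [NS1] gave rational models for both transfers.

Two counterexamples to composition appeared in October 2026. In [NS2], $f$ is a circle bundle and the defect is detected rationally. In [LMN], $f$ is a threefold cover and the defect is detected by a 2-torsion class in $\pi_1$. Remark 1.3 of [LMN] raises the problem of a complete account of when composition holds.

### New results

A *span* $s:B\rightsquigarrow C$ is a diagram $B\xleftarrow{f}E\xrightarrow{h}C$ with $f$ perfect. Spans up to equivalence form a category, with composition by homotopy pullback, which is symmetric monoidal under products. Every map of spaces is a span, and a perfect $f$ gives a span $f^*:B\rightsquigarrow E$. Put
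$$\tau(s)=h\circ\tau(f),\qquad \Lambda(s)=Lh\circ\tau_L(f).$$
Then $\Lambda$ is a symmetric monoidal functor, and (1) says $e\Lambda(s)c=\tau(s)$. Our first theorem removes $c$, and then $e$, from the left side.

**Theorem A (converse).** *There is a span $\sigma:S^2\rightsquigarrow S^1\times S^2$ with the following properties. For a span $s:B\rightsquigarrow C$, let $s^\sharp$ be the composite span*
$$LB\times S^2\overset{1\times\sigma}{\rightsquigarrow}LB\times S^1\times S^2\xrightarrow{\mathrm{ev}\times1}B\times S^2\overset{s\times1}{\rightsquigarrow}C\times S^2 .$$

1. *For every $s$,*
$$\Sigma^2\big(e\Lambda(s)\big)=(1\otimes q)\circ\tau(s^\sharp)\circ(1\otimes i).$$
2. *Let $C$ be finitely dominated with finite fundamental groups, and let $\beta_m:\mathbb S[LC]\to P_m\mathbb S[LC]$ be a Postnikov truncation. There are a closed manifold $M$, a perfect map $p:X\to C\times M$, and stable maps $j:\mathbb S^N\to\mathbb S[M]$ and $\omega:\mathbb S[X]\to\Sigma^NP_m\mathbb S[LC]$ such that, for every $B$ and every $s:B\rightsquigarrow C$,*
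$$\Sigma^{N+2}\big(\beta_m\Lambda(s)\big)=(\omega\otimes q)\circ\tau\big((p^*\times 1_{S^2})\circ(s^\sharp\times 1_M)\big)\circ(1\otimes i\otimes j).$$

The auxiliary data do not depend on $s$. Thus every Postnikov stage of $\Lambda(s)$ is read off from a single Becker–Gottlieb transfer by a fixed procedure. The hypothesis on fundamental groups cannot be omitted (Proposition 7.1).

Next we show that the two sufficient conditions following (2) are necessary. For a local system $V$ of finite spectra on $Y$, monodromy defines
$$\mu_V:\mathbb S[LY]=\operatorname*{colim}_{y\in Y}\mathbb S[\Omega_yY]\longrightarrow\operatorname*{colim}_{y\in Y}\operatorname{end}(V_y).$$

**Theorem B (criteria for composition).**

1. *Let $f$ be any perfect map. The pair $(f',g)$ composes for every pullback $f'$ of $f$ and every composable perfect $g$ if and only if $e\tau_L(f')=\tau(f')e$ for every pullback $f'$.*
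2. *Let $g:Y\to Z$ be perfect, with $Z$ a finite complex. Let $g':Y'\to Z'$ range over its pullbacks to finite complexes. Conditions (a) and (b) below are equivalent. If the fibres of $g$ have finite fundamental groups, all four are equivalent.*
   - (a) *$(f,g')$ composes for every $g'$ and every perfect $f:X\to Y'$.*
   - (b) *$\mu_V\tau_L(g')c=\mu_Vc\,\tau(g')$ for every $g'$ and every local system $V$ of finite spectra on $Y'$.*
   - (c) *$\tau_L(g')c=c\,\tau(g')$ for every $g'$.*
   - (d) *The fibrewise THH Euler characteristic, that is, the section $z\mapsto\tau_L(Y_z\to *)$ of $z\mapsto\mathbb S[LY_z]$, lifts along $c$ to a section of $z\mapsto\mathbb S[Y_z]$.*

A *refinement* of the Becker–Gottlieb transfer is a symmetric monoidal functor $F$ from spans to the stable homotopy category, together with maps $c:\mathbb S[X]\to F(X)$ and $e:F(X)\to\mathbb S[X]$ satisfying $eF(s)c=\tau(s)$. We require $c$ and $e$ to be natural for maps of spaces and compatible with products. Identity (1) says that $\Lambda$ is a refinement. A stable map is *phantom* if it vanishes on every map from a finite spectrum.

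**Theorem C (minimality and uniqueness).**

1. *Every refinement $F$ receives natural maps $\Theta_B:\mathbb S[LB]\to F(B)$. For $C$ and $m$ as in Theorem A(2), there is a map $\beta_m^F:F(C)\to P_m\mathbb S[LC]$ with*
$$\beta_m^F\,F(s)\,\Theta_B=\beta_m\Lambda(s)\quad\text{for all }s:B\rightsquigarrow C.$$
*In particular, $\pi_*\mathbb S[LC]$ is a direct summand of $\pi_*F(C)$.*
2. *Suppose that maps $\tau'(f):\mathbb S[LB]\to\mathbb S[LE]$, given for all perfect $f:E\to B$, respect identities, composition, pullback and products, and satisfy $e\tau'(f)c=\tau(f)$. Then for exactly one $\epsilon\in\{0,1\}$, the difference $\tau'(f)-\rho^\epsilon\tau_L(f)\rho^\epsilon$ is phantom for all $f$ whose total space has finite fundamental groups.*

**Corollary D.**

1. *Suppose some monodromy of a perfect map $f$ has Lefschetz number different from the Euler characteristic of the fibre. Then there are a perfect $g:Y\to S^2$ and a pullback $f'$ of $f$ to $Y$ with $D(f',g)\ne0$ on $H_2(-;\mathbb Q)$. This applies to every finite cover with nontrivial monodromy.*
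2. *For each $l\ge1$ there are perfect maps $X\xrightarrow fY\xrightarrow gZ$, with all spaces and fibres $l$-connected and homotopy finite, such that the identity of some $\mathbb S^N$ factors through $D(f,g)$. This one pair fails to compose in every nonzero homology or cohomology theory.*
3. *The Euler characteristic $\chi(f)=r\tau(f)\in\pi^0(B)$ is not multiplicative in families: there are perfect maps of finitely dominated spaces with $\chi(gf)\neq\chi(f)\circ\tau(g)$.*

The proofs use (1) and two constructions. Section 3 realizes traces of natural transformations by spans. It is motivated by Goodwillie's calculation of the derivative of $A$-theory [G], and by the use of retractive spaces to realize $K$-theory classes in [R] and [LMN]. Section 4 shows that families of the maps $\mu_V$ detect $\mathbb S[LC]$. Its connectivity estimate is the usual argument for Eilenberg–Moore convergence.

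## 2. Background on traces

We work with $\infty$-categories. Let $\mathrm{Sp}^A$ be the category of local systems of spectra on a space $A$. A colimit-preserving functor $\Phi:\mathrm{Sp}^A\to\mathrm{Sp}^B$ is the same as a family $a\mapsto\Phi(a_!\mathbb S)$ of objects of $\mathrm{Sp}^B$. Call $\Phi$ *compact* if these objects are compact, or equivalently if its right adjoint preserves colimits.

Compact functors $\mathrm{Sp}^A\to\mathrm{Sp}$ are thus local systems of finite spectra, which we call *finite local systems*. On a finitely dominated space a finite local system $V$ is a compact object, since $V=\operatorname{colim}_a a_!V_a$.

We use the following known facts.

**(T1) Functoriality** [HSS, §2], [CCRY, §2]. Consider dualizable presentable stable categories equipped with a colimit-preserving endofunctor $G$. A morphism is a colimit-preserving functor $\Phi$ with colimit-preserving right adjoint, together with a transformation $\phi:\Phi G\to G'\Phi$. The trace $\operatorname{Tr}$ is a symmetric monoidal functor from this $\infty$-category to spectra. It sends $(\mathrm{Sp},-\otimes W)$ to $W$, naturally in $W$.

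**(T2) Free loops** [CCRY, §§3–4]. There is an equivalence $\operatorname{Tr}(\mathrm{Sp}^A,\mathrm{id})\simeq\mathbb S[LA]$, compatible with products and natural in $A$ for the functors $h_!$. A compact $\Phi:\mathrm{Sp}^A\to\mathrm{Sp}^B$ with a transformation $\phi:\Phi\to\Phi\otimes W$ therefore gives
$$\operatorname{Tr}(\Phi,\phi):\mathbb S[LA]\to\mathbb S[LB]\otimes W.$$
Write $\operatorname{Tr}(\Phi)=\operatorname{Tr}(\Phi,\mathrm{id})$. This is the map induced on THH of compact objects. In particular, $\Lambda(s)=\operatorname{Tr}(h_!f^*)$.

**(T3) Additivity of THH.** We have $\operatorname{Tr}(\Phi\oplus\Phi')=\operatorname{Tr}(\Phi)+\operatorname{Tr}(\Phi')$ and $\operatorname{Tr}(\Sigma\Phi)=-\operatorname{Tr}(\Phi)$.

**(T4) Character formula** [CCRY, Theorem A]. Let $V$ be a finite local system on $A$, with a map $\phi:V\to V\otimes W$. Then $\operatorname{Tr}(V,\phi)$ is adjoint to
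$$LA\to\Omega^\infty W,\qquad \gamma\mapsto\operatorname{tr}\big(\phi\circ\gamma_*\mid V_{\gamma(0)}\big).$$
We orient loops in (T2) so that $\gamma_*$, rather than its inverse, appears. The other convention conjugates $\Lambda$ by $\rho$ and does not affect our theorems.

**(T5) Free modules.** For a ring spectrum $R$, the trace of endomorphisms of the free module $R$ is the canonical map $R\to\mathrm{THH}(R)$. Hence every class in the image of $\pi_0(\mathbb S[\Omega_bB]\otimes W)\to\pi_0(\mathbb S[LB]\otimes W)$ has the form $\operatorname{Tr}(b_!,\phi)$.

We record two consequences of (T4).

First, $r_!:\mathrm{Sp}^U\to\mathrm{Sp}$ corresponds to the constant local system $\mathbb S$. The maps $u:\mathbb S\to\mathbb S[U]$, for $u\in U$, define a transformation $\nabla:r_!\to r_!\otimes\mathbb S[U]$. The monodromy is trivial, so
$$\operatorname{Tr}(r_!,\nabla)=e.\tag{3}$$
For a space $p:P\to U$ over $U$, the value of $\nabla$ on $p_!\mathbb S$ is the stabilization of $(1,p):P\to P\times U$. This identification is natural in $P$, since both constructions preserve colimits and agree on points.

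Second, for a finite spectrum $V$, the rule $\phi\mapsto\operatorname{tr}(\phi\circ-)$ is a natural equivalence
$$\hom(V,V\otimes W)\simeq\hom(\operatorname{end}(V),W).$$
So for a finite local system $V$, maps $\phi:V\to V\otimes W$ correspond to maps $\hat\phi:\operatorname{colim}_a\operatorname{end}(V_a)\to W$, and
$$\operatorname{Tr}(V,\phi)=\hat\phi\circ\mu_V.\tag{4}$$
Taking $\hat\phi=\mathrm{id}$ shows that $\mu_V$ is itself of the form $\operatorname{Tr}(V,\phi)$.

## 3. Realizing traces by spans

**Lemma 3.1.** *Let $A,B$ be finitely dominated and let $\Phi:\mathrm{Sp}^A\to\mathrm{Sp}^B$ be compact. There is a span $s=(A\xleftarrow gY\xrightarrow hB)$ with $\Lambda(s)=\operatorname{Tr}(\Phi)$. The map $Y\to A\times B$ can be taken as highly connected as desired.*

*Proof.* Let $\mathcal R$ be the category of compact local systems of pointed spaces on $B$. The total space of an object of $\mathcal R$ is a retract of a space obtained from $B$ by attaching finitely many cells. It is therefore finitely dominated.

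The category of compact objects of $\mathrm{Sp}^B$ is the Spanier–Whitehead category $\operatorname{colim}(\mathcal R\xrightarrow{\Sigma}\mathcal R\xrightarrow{\Sigma}\cdots)$. No idempotent completion is needed, because a filtered colimit of idempotent complete $\infty$-categories is idempotent complete. Since $A$ is compact, any $A$-indexed family in this colimit comes from a finite stage.

Let $\Phi_0$ be the constant family whose value is the constant local system $\mathbb S$ on $B$. It is compact. For large even $k$, the family $\Sigma^k(\Phi\oplus\Sigma\Phi_0)$ is therefore the fibrewise suspension spectrum of a family $A\to\mathcal R$. Write this family as pointed spaces $Y_{a,b}$, with total space $(g,h):Y\to A\times B$. Then $g$ is perfect.

By base change, $h_!g^*(a_!\mathbb S)$ has value $\mathbb S[Y_{a,b}]=\mathbb S\oplus\Sigma^\infty Y_{a,b}$ at $b$, naturally in $a$ and $b$. Hence
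$$h_!g^*\simeq\Phi_0\oplus\Sigma^k\Phi\oplus\Sigma^{k+1}\Phi_0.$$
Its trace is $\operatorname{Tr}(\Phi)$ by (T3). Increasing $k$ suspends the spaces $Y_{a,b}$, which proves the last assertion. ∎

The next lemma is the key step. It converts the trace of an arbitrary transformation into the trace of an identity.

**Lemma 3.2.** *Let $\Phi:\mathrm{Sp}^A\to\mathrm{Sp}^B$ be compact, and let $\phi:\Phi\to\Phi\otimes W$. Suppose $n\ge2$ and $W\otimes\mathbb S^n\simeq\Sigma^\infty U$, where $U=\Sigma U'$ is the suspension of a pointed space. Then there is a compact $\Psi:\mathrm{Sp}^{A\times S^n}\to\mathrm{Sp}^{B\times U}$ with*
$$(1\otimes qe)\circ\operatorname{Tr}(\Psi)\circ(1\otimes ci)=\Sigma^n\operatorname{Tr}(\Phi,\phi).$$

*Proof.* Put $\mathcal C=\mathrm{Fun}^L(\mathrm{Sp}^A,\mathrm{Sp}^B)$, so that $\mathcal C^U=\mathrm{Fun}^L(\mathrm{Sp}^A,\mathrm{Sp}^{B\times U})$. Let $\mathcal E$ be the stable category of pairs
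$$(\Phi'\in\mathcal C,\ \ \phi':\Phi'\to\Phi'\otimes\Sigma^\infty U).$$
This is a lax equalizer. By the formula for its mapping spaces [NiS, Proposition II.1.5], the functor $\Phi'\mapsto(\Phi',0)$ has right adjoint $(\Phi',\phi')\mapsto\operatorname{fib}(\phi')$.

Consider the exact functor
$$\kappa:\mathcal C^U\to\mathcal E,\qquad \kappa(\Psi')=(r_!\Psi',\,q\nabla).$$
Let $u$ be the basepoint of $U$. The nullhomotopy of $qu$ gives $\kappa(u_!\Phi')\simeq(\Phi',0)$, naturally in $\Phi'$.

*Step 1: the map $\kappa:\operatorname{end}(u_!\Phi)\to\operatorname{end}(\Phi,0)$ is split surjective.*

By adjunction, this map is $\hom(\Phi,-)$ applied to
$$u^*u_!\Phi\longrightarrow\operatorname{fib}\big(q\nabla:r_!u_!\Phi\to r_!u_!\Phi\otimes\Sigma^\infty U\big).\tag{5}$$
The map (5) comes from the naturality square of $\nabla$ for the counit $u_!u^*(u_!\Phi)\to u_!\Phi$. It is $\Phi$ tensored with the corresponding map for $u_!\mathbb S\in\mathrm{Sp}^U$.

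For $u_!\mathbb S$, the counit is the stabilization of the projection $*\times_U*\to *$ of spaces over $U$. By the description of $\nabla$ following (3), the homotopy in its naturality square is the tautological homotopy of the pullback $*\times_U*$. The fibre of $q$ is $u:\mathbb S\to\mathbb S[U]$. So (5) is $\Phi$ tensored with the comparison map
$$\mathbb S[*\times_U*]\longrightarrow\mathbb S\times_{\mathbb S[U]}\mathbb S.\tag{6}$$
The pushout square defining $\Sigma U'$ becomes a pullback square in spectra. Thus the composite of (6) with $\mathbb S[U']\to\mathbb S[\Omega U]$ is an equivalence, and (6) has a section.

*Step 2: construction of $\Psi$.*

For $z\in S^n$, let $\bar z:W\to W\otimes\mathbb S^n\simeq\Sigma^\infty U$ be induced by $qz:\mathbb S\to\mathbb S^n$. Then
$$z\mapsto\big(\Phi,(1\otimes\bar z)\phi\big)$$
is a map from $S^n$ to the maximal subgroupoid $\mathcal E^\simeq$, based at $(\Phi,0)$.

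In a stable category and for $n\geq2$, the group $\pi_n$ of the maximal subgroupoid at an object $x$ is $\pi_{n-1}\operatorname{end}(x)$, naturally in exact functors. By Step 1, our map therefore lifts up to homotopy to a family $z\mapsto\Psi_z$ in $\mathcal C^U$, based at $u_!\Phi$. Each $\Psi_z$ is equivalent to $u_!\Phi$, so is a compact functor. The family defines a compact $\Psi$ with $\Psi\circ(1\times z)_!=\Psi_z$.

*Step 3: the trace.*

By (T1), (T2) and (3), we have equivalences, natural in $z\in S^n$,
$$(1\otimes qe)\operatorname{Tr}(\Psi)(1\otimes c(z))\simeq(1\otimes qe)\operatorname{Tr}(\Psi_z)\simeq\operatorname{Tr}(\kappa\Psi_z)\simeq(1\otimes\bar z)\operatorname{Tr}(\Phi,\phi).$$
Taking the colimit over $z$ gives
$$(1\otimes qe)\operatorname{Tr}(\Psi)(1\otimes c)=\operatorname{Tr}(\Phi,\phi)\otimes q$$
on $\mathbb S[LA]\otimes\mathbb S[S^n]$. Precompose with $1\otimes i$. ∎

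Applying Lemma 3.1 to $\Psi$ gives the following.

**Proposition 3.3.** *In Lemma 3.2, suppose that $A,B,U$ are finitely dominated. Then there is a span $s:A\times S^n\rightsquigarrow B\times U$ with*
$$(1\otimes qe)\,\Lambda(s)\,(1\otimes ci)=\Sigma^n\operatorname{Tr}(\Phi,\phi).$$
*The map from its middle space to $A\times S^n\times B\times U$ can be taken as highly connected as desired.* ∎

If $W$ is finite, a suitable finite complex $U$ exists for all large $n$, and it can be made highly connected by increasing $n$. If $W=\mathbb S$, we may take $U=S^n$ for any $n\geq2$.

## 4. Detecting free loops by monodromy

In this section $g:Y\to Z$ is perfect and $Z$ is a finite complex. Let $\mathcal L$ be the local system $z\mapsto\mathbb S[LY_z]$. We write $\Gamma$ for spectra of sections.

Let $\Delta:Y\to Y\times_ZY$ be the diagonal. For $y,t\in Y_z$, the value of $\Delta_!\mathbb S$ at $(y,t)$ is the suspension spectrum of the space of paths from $t$ to $y$ in $Y_z$. Suppose given a finite local system $V$ on $Y\times_ZY$ and a map $v:\Delta_!\mathbb S\to V$. Restricting $v$ to the diagonal and taking fibrewise colimits gives
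$$w:\mathcal L\to\mathcal W,\qquad\mathcal W_z=\operatorname*{colim}_{y\in Y_z}V(y,y).$$
Each $\mathcal W_z$ is a finite spectrum.

**Lemma 4.1.** *If the fibres of $g$ have finite fundamental groups, then for every $m$ one can choose $(V,v)$ so that the fibre of $w$ is $m$-connective.*

*Proof.* Let $C$ be finitely dominated with finite fundamental groups, and let $\xi$ be the map from $C$ to its 1-truncation. On $\mathrm{Sp}^C$ put
$$Q=\xi^*\xi_!,\qquad J=\operatorname{fib}(\mathrm{id}\to Q).$$

The value of $Q(t_!\mathbb S)$ at $y$ is a finite sum of copies of $\mathbb S$, one for each homotopy class of paths from $t$ to $y$. The objects $t_!\mathbb S$ generate the compact objects as a thick subcategory. So $Q$ sends compact objects to finite local systems, which are again compact. Hence $J$ preserves compact objects.

For compact $P$, the cofibre of $J^mP\to P$ is built by extensions from $QP,QJP,\dots,QJ^{m-1}P$. It is therefore a finite local system.

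The spectrum $(QP)_y$ is the colimit of $P$ over the universal cover based at $y$. Up to homotopy, this cover is built from its basepoint by attaching cells of dimension at least 2. If $P$ is $k$-connective, the cofibre of $P\to QP$ is therefore $(k+2)$-connective, and $JP$ is $(k+1)$-connective.

These constructions are natural in equivalences of $C$. Apply them in the variable $y\in Y_z$, with $t$ as a parameter, and put
$$V=\operatorname{cofib}(J^m\Delta_!\mathbb S\to\Delta_!\mathbb S).$$
For fixed $t$, the system $\Delta_!\mathbb S$ restricts to $t_!\mathbb S$, which is compact and connective. So $V$ is finite and $v$ has $m$-connective fibre. Restriction and colimits preserve connectivity. ∎

In particular, for $C$ as in this proof, each group $\pi_k\mathbb S[LC]$ is finitely generated.

Choose a closed stably framed manifold $T$, of dimension $d$, and a map $k:T\to Y$ with a homotopy section. For example, dominate $Y$ by a finite complex, thicken that complex in Euclidean space, and take the double. Let $[T]:\mathbb S^d\to\mathbb S[T]$ be the fundamental class.

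We use parametrized Atiyah duality [MS, §18.6] in the following form. For every local system $H$ of spectra on $T$, cap product with $[T]$ is an equivalence
$$\Gamma(T;H)\otimes\mathbb S^d\longrightarrow\Gamma(T;H)\otimes\mathbb S[T]\longrightarrow\operatorname*{colim}_TH.\tag{7}$$

Let $V_T$ be the pullback of $V$ to $Y_T=Y\times_ZT$. Evaluation of sections and inclusion of fibres define
$$\varepsilon:\Gamma(Z;\mathcal L)\otimes\mathbb S[T]\to\operatorname*{colim}_{t\in T}\mathcal L_{gk(t)}\to\mathbb S[LY_T].$$
When $Z$ is a point, $\varepsilon=1\otimes c$.

**Lemma 4.2.** *For any $(V,v)$, the map $\Sigma^dw:\Sigma^d\Gamma(Z;\mathcal L)\to\Sigma^d\Gamma(Z;\mathcal W)$ factors through $\mu_{V_T}\circ\varepsilon\circ(1\otimes[T])$.*

*Proof.* Define a local system $H$ on $Y$ by
$$H_t=\operatorname*{colim}_{y\in Y_{g(t)}}\operatorname{end}V(y,t).$$
Monodromy in the variable $y$ gives $g^*\mathcal L\to H$, and hence $\mu:\Gamma(Z;\mathcal L)\to\Gamma(Y;H)$.

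The target of $\mu_{V_T}$ is $\operatorname{colim}_Tk^*H$. By naturality of (7), the map $\mu_{V_T}\varepsilon(1\otimes[T])$ is identified with the $d$-fold suspension of
$$\Gamma(Z;\mathcal L)\xrightarrow{\mu}\Gamma(Y;H)\xrightarrow{k^*}\Gamma(T;k^*H).$$
The section of $k$ gives a left inverse of $k^*$. So it suffices to factor $w$ through $\mu$.

Limits over the finitely dominated space $Y_z$ commute with colimits of spectra. Hence $\mu$ is obtained by taking sections over $Z$ of the maps
$$\operatorname*{colim}_{y\in Y_z}\mathbb S[\Omega_yY_z]\longrightarrow\operatorname*{colim}_{y\in Y_z}\ \lim_{t\in Y_z}\operatorname{end}V(y,t).$$
Let $v_y:\mathbb S\to V(y,y)$ be the image under $v$ of the constant path. There is a map
$$\lim_{t\in Y_z}\operatorname{end}V(y,t)\to\operatorname{end}V(y,y)\to V(y,y),$$
natural in $y\in Y$, which sets $t=y$ and then evaluates on $v_y$. Its composite with monodromy sends a loop $\gamma$ to the transport of $v_y$ along $\gamma$ in the first variable. Since $v$ is a map of local systems, this composite is naturally the restriction of $v$ to the diagonal. Taking the colimit over $y$ gives $w$. ∎

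## 5. Proofs of Theorems A and B

We introduce two kinds of test data.

- A *probe* from a spectrum $K$ to a space $C$ is a span $a:Z\rightsquigarrow C\times U$ with maps $i_a:\Sigma^nK\to\mathbb S[Z]$ and $q_a:\mathbb S[U]\to\mathbb S^n$.
- A *detector* from $C$ to a spectrum $W$ is a span $b:C\times M\rightsquigarrow X$ with maps $j:\mathbb S^N\to\mathbb S[M]$ and $\omega:\mathbb S[X]\to\Sigma^NW$.

For a refinement $F$, define $a^F:K\to F(C)$ and $b^F:F(C)\to W$ by
$$\Sigma^na^F=(1\otimes q_ae)\,F(a)\,c\,i_a,\qquad\Sigma^Nb^F=\omega\,e\,F(b)\,(1\otimes cj).$$
For a span $s$ out of $C$, the span $(s\times1_U)\circ a$ is a probe with value $F(s)a^F$. The product of two probes $a,a'$ is a probe with value $a^F\otimes a'^F$.

**Lemma 5.1.** *For every refinement $F$,*
$$\Sigma^{n+N}(b^Fa^F)=(\omega\otimes q_a)\ \tau\big((b\times1_U)\circ(a\times1_M)\big)\ (i_a\otimes j),$$
$$\Sigma^{n+N}(b^Fce\,a^F)=(\omega\otimes q_a)\ \tau(b\times1_U)\ \tau(a\times1_M)\ (i_a\otimes j).$$
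*In particular, $b^Fa^F$ does not depend on $F$.*

*Proof.* Substitute $\tau(-)=eF(-)c$ on the right. The first formula follows from functoriality and compatibility with products. In the second, an extra $ce$ appears on each factor of $F(C)\otimes F(U)\otimes F(M)$. On the last two factors it disappears, because $ec=\tau(\mathrm{id})=1$. ∎

Let $s=(A\xleftarrow gY\to B)$ and $s'=(B\xleftarrow fE\to C)$. Let $f'$ be the pullback of $f$ to $Y$, and let $h'$ be the forward leg of $s's$. Naturality of $\tau$ under pullback gives
$$\tau(s's)-\tau(s')\tau(s)=h'\circ D(f',g).\tag{8}$$

**The basic probe.** Let $\iota_k\in\pi_0\mathbb S[LS^1]$ be the class of the loop of degree $k$. By (T5), $\iota_1$ is a trace with $A=*$, $B=S^1$ and $W=\mathbb S$. For every $n\ge2$, Proposition 3.3 therefore gives a probe
$$\sigma_n:S^n\rightsquigarrow S^1\times S^n,\qquad\sigma_n^\Lambda=\iota_1,$$
with the standard maps $i$ and $q$. Put $\sigma=\sigma_2$.

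For any space $B$, put $\sigma_B=(\mathrm{ev}\times1)\circ(1_{LB}\times\sigma)$. With the maps $1\otimes i$ and $q$, this is a probe from $\mathbb S[LB]$ to $B$. Its values are
$$\sigma_B^F=F(\mathrm{ev})\circ(c_{LB}\otimes\sigma^F),\qquad\sigma_B^\Lambda=\mathrm{id}.\tag{9}$$
For the second equality, note that $L(\mathrm{ev}):LLB\times LS^1\to LB$ sends the constant loop at $\gamma$, paired with the identity loop, to $\gamma$.

**Lemma 5.2.** *In Section 4, take $Z=*$ and $Y=C$. Every map out of $\mathbb S[LC]$ that factors through $w$ is $b^\Lambda$ for a detector with $M=T\times S^n$.*

*Proof.* By (4), $\mu_{V_T}$ is a trace, and its target is finite. Proposition 3.3 gives a span $b:C\times T\times S^n\rightsquigarrow U$ with
$$qe\,\Lambda(b)\,(1\otimes1\otimes ci)=\Sigma^n\mu_{V_T}.$$
Put $j=[T]\otimes i$. Lemma 4.2 supplies $\omega$. ∎

**Proof of Theorem A.** By (9), the probe $s^\sharp=(s\times1)\circ\sigma_B$ has $\Lambda$-value $\Lambda(s)$. Pair it with the detector given by the identity span of $C$, whose value is $e$. Lemma 5.1 gives part (1).

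For part (2), use Lemma 4.1 to choose $w$ with $(m+1)$-connective fibre. Then $\beta_m$ factors through $w$, so $\beta_m=b^\Lambda$ for a detector $b$. Absorbing its forward leg into $\omega$, we may assume $b=p^*$. Apply Lemma 5.1 to $s^\sharp$ and $b$. ∎

**Proof of Theorem B(1).** Sufficiency follows from (2).

Conversely, assume that all the stated pairs compose, and let $f':E'\to B'$ be a pullback of $f$. Every pullback of $f'\times1_{S^2}$ is a pullback of $f$. So (8) gives
$$\tau\big((f'^*)^\sharp\big)=(\tau(f')\otimes1)\circ\tau(\sigma_{B'}).$$
Compose with $1\otimes q$ and $1\otimes i$. By Theorem A(1), the left side becomes $\Sigma^2(e\tau_L(f'))$. By the same theorem for the identity span of $B'$, the right side becomes $\Sigma^2(\tau(f')e)$. ∎

**Proof of Theorem B(2).** Put
$$\delta(g')=\tau_L(g')c-c\tau(g')=(1-ce)\tau_L(g')c.$$
Let $\lambda\in\pi_0\Gamma(Z;\mathcal L)$ be the section in (d), and put $\delta=(1-ce)\lambda$. Since $ec=1$, condition (d) says that $\delta=0$.

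For $z\in Z'$, base change identifies $g'^*z_!$ with $r^*:\mathrm{Sp}\to\mathrm{Sp}^{Y'_z}$ followed by pushforward to $Y'$. This is natural in $z$. Taking traces, and using naturality of $c$ and $e$, shows that $\delta(g')$ is the composite
$$\mathbb S[Z']\xrightarrow{\ \delta\ }\operatorname*{colim}_{Z'}\mathcal L\longrightarrow\mathbb S[LY'].\tag{10}$$
Hence (d) implies (c). Clearly (c) implies (b).

*(b) implies (a).* By (3), $e\tau_L(f)=\operatorname{Tr}(r_!f^*,\nabla)$. By (4), this factors through $\mu_V$, where $V_y=\mathbb S[X_y]$. So $D(f,g')=e\tau_L(f)\delta(g')=0$.

*(a) implies (b).* Given $V$ on $Y'$, Proposition 3.3 provides a span $b:Y'\times S^n\rightsquigarrow U$ with $qe\Lambda(b)(1\otimes ci)=\Sigma^n\mu_V$. Let $f$ be its backward leg. The map $g'\times1_{S^n}$ is a pullback of $g$, and $\delta(g'\times1)=\delta(g')\otimes c$. By (a) and (2),
$$e\tau_L(f)\circ(\delta(g')\otimes c)=0.$$
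It follows that $\mu_V\delta(g')=0$.

*(b) implies (d), when the fibres have finite fundamental groups.* Choose $(V,v)$ as in Lemma 4.1 with $m>\dim Z$. Then $w$ is injective on $\pi_0\Gamma(Z;-)$, because its fibre has no nonzero homotopy classes of sections.

Take $g'$ to be $Y_T\to T$. By (10) and (b),
$$\mu_{V_T}\,\varepsilon(\delta\otimes[T])=\mu_{V_T}\,\delta(g')\,[T]=0.$$
Lemma 4.2 gives $w\delta=0$, and so $\delta=0$. ∎

## 6. Proof of Theorem C

**Part (1).** Put $\Theta_B=\sigma_B^F$. It is natural in $B$ by (9). Choose a detector $b$ with $b^\Lambda=\beta_m$, and put $\beta_m^F=b^F$. Lemma 5.1, applied to $b$ and $s^\sharp$, gives $\beta_m^FF(s)\Theta_B=\beta_m\Lambda(s)$. The case $s=\mathrm{id}$ gives the splitting.

**Part (2).** Sending a span $(f,h)$ to $Lh\circ\tau'(f)$ defines a refinement $F$ with $F(X)=\mathbb S[LX]$. Write
$$\sigma^F=\sum_kn_k\iota_k\in\pi_0\mathbb S[LS^1].$$
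By (9), $\Theta_B=\sum_kn_k\psi_k$, where $\psi_k$ precomposes a loop with the map of degree $k$.

Let $C$ be finitely dominated with finite fundamental groups. By part (1), $\Theta_C$ induces a split injective endomorphism of each finitely generated group $\pi_k\mathbb S[LC]$. Such an endomorphism is bijective. So $\Theta_C$ is an equivalence, and $\beta_m^F=\beta_m\Theta_C^{-1}$.

For a finite spectrum $K$, the map $\beta_m$ is injective on $[K,-]$ once $m$ is large. Part (1) and Lemma 5.1 therefore give:

- (i) $F(s)\Theta_B-\Theta_C\Lambda(s)$ is phantom for every $s:B\rightsquigarrow C$.
- (ii) $a^F=\Theta_Ca^\Lambda$ for every probe $a$ from a finite spectrum to $C$.

Let $C_N=S^1\cup_Ne^2$. Apply (ii) to $\sigma\times\sigma$, followed by the inclusion $S^1\times S^1\to C_N\times C_N$. This gives
$$\sum_{k,k'}n_kn_{k'}\,[k,k']=\sum_kn_k\,[k,k]\qquad\text{in }\mathbb Z[(\mathbb Z/N)^2].$$
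Taking $N$ large shows that $n_k^2=n_k$, and that $n_kn_{k'}=0$ for $k\neq k'$. Thus $\sigma^F$ is zero or a single $\iota_k$. But $\Theta_{C_N}$ is bijective on $\pi_0=\mathbb Z[\mathbb Z/N]$ for every $N$. So $\sigma^F=\iota_{\pm1}$, and $\Theta=\rho^\epsilon$ for some $\epsilon\in\{0,1\}$.

Now let $f:E\to B$ be perfect, where $E$ has finite fundamental groups. A map from a finite spectrum to $\mathbb S[LB]$ factors through $\mathbb S[LB_0]$ for some finite complex $B_0\to B$. The pullback $E_0$ is finitely dominated, so $E_0\to E$ factors through a finite complex $C$.

On each component, the kernel of $\pi_1C\to\pi_1E$ has finite index, and so is finitely generated. After attaching finitely many 2-cells, we may assume that $C$ has finite fundamental groups. Apply (i) to the span $B_0\leftarrow E_0\to C$ and push forward to $E$. This shows that $\tau'(f)\rho^\epsilon-\rho^\epsilon\tau_L(f)$ is phantom.

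It remains to show that $\epsilon$ is unique. Let $V$ be the local system on $S^4$ with fibre $\mathbb S$ and monodromy the Hopf class $\nu\in\pi_3GL_1(\mathbb S)=\pi_3\mathbb S$. By Lemma 3.1, $\operatorname{Tr}(V)=r\tau_L(f)$ for a perfect $f:E\to S^4$ with $E$ simply connected.

Let $\alpha\in\pi_3\mathbb S[LS^4]$ come from a generator of $\pi_3\Omega S^4$. Then $\rho\alpha=-\alpha$, and $\operatorname{Tr}(V)\alpha=\pm\nu$ by (T4). Hence
$$r\big(\tau_L(f)-\rho\tau_L(f)\rho\big)\alpha=\pm2\nu\ne0.\qquad∎$$

Both values of $\epsilon$ occur, since $\rho\tau_L\rho$ satisfies the hypotheses of part (2).

## 7. Examples

**Proof of Corollary D(1).** Let $\gamma:S^1\to B$ be the given loop. Regard the span $b=r\circ f^*\circ\gamma:S^1\rightsquigarrow*$ as a detector, with $M=*$. By (T4),
$$b^\Lambda(1-ce)\,\iota_1=\operatorname{Lef}(\gamma)-\chi(E_{\gamma(0)})\neq0.$$
Let $g:Y\to S^2$ be the backward leg of $\sigma$, and let $f'$ be the pullback of $f$ along $Y\to S^1\to B$. By Lemma 5.1 and (8), a self-map of $\mathbb S^2$ of this nonzero degree factors through $D(f',g)$.

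For a finite cover, $\operatorname{Lef}(\gamma)$ is the number of fixed points of the monodromy. If the monodromy is nontrivial, this is less than the number of sheets. ∎

**Proof of Corollary D(2).** Take $C=S^m$ with $m>l$, and let
$$\alpha:\mathbb S^{m-1}\xrightarrow{i}\mathbb S[S^{m-1}]\to\mathbb S[\Omega C]\to\mathbb S[LC].$$
Then $e\alpha=0$. By (T5) and Proposition 3.3, with $W=\mathbb S^{1-m}$, there is for large $n$ a probe $a:S^n\rightsquigarrow C\times S^{n+1-m}$ with $a^\Lambda=\alpha$.

On $C\times C$, let $V(y,t)$ be the pullback of $\mathbb S\xrightarrow{t}\mathbb S[C]\xleftarrow{y}\mathbb S$. It is a finite spectrum. Let $v$ be the comparison map from $\mathbb S[\{t\}\times_C\{y\}]$.

The point $y$ determines a splitting $\mathbb S[C]\simeq\mathbb S\oplus\operatorname{fib}(r)$, naturally in $y$, under which $y$ is the first inclusion. So the local system $y\mapsto V(y,y)$ is constant, and its value at the basepoint $y_0$ is a retract of its colimit. As in (6), the map $\mathbb S[S^{m-1}]\to V(y_0,y_0)$ is an equivalence. Therefore $w\alpha$ is split injective.

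Apply Lemma 5.2 with $T=S^m$. It gives a detector $b:C\times S^m\times S^{n'}\rightsquigarrow U$ with $b^\Lambda\alpha=\mathrm{id}$. Thus
$$b^\Lambda(1-ce)\,a^\Lambda=\mathrm{id}_{\mathbb S^{m-1}}.$$
By Lemma 5.1 and (8), the identity of a sphere spectrum factors through $D(f,g)$. Here $g$ is the backward leg of $a\times1$, with base $Z=S^n\times S^m\times S^{n'}$, and $f$ is a pullback of the backward leg of $b$.

Take $n$ and $n'$ large. By the last clause of Proposition 3.3, we may assume that the fibres of $g$ and $f$ admit highly connected maps to $S^m\times S^{n+1-m}$ and $U$, respectively. Then these fibres, and $X,Y,Z$, are $l$-connected. They are simply connected and finitely dominated, hence homotopy finite. ∎

**Proof of Corollary D(3).** Suppose that $\chi(gf)=\chi(f)\tau(g)$ for all perfect maps of finitely dominated spaces. By (8), $\tau(ts)=\tau(t)\tau(s)$ for spans of such spaces whenever $t$ ends at a point. For such $t$ it follows that
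$$\tau(t)\tau(s's)=\tau(ts's)=\tau(ts')\tau(s)=\tau(t)\tau(s')\tau(s).\tag{11}$$
Take $s=\sigma_3$ and $s'=(S^1\xleftarrow{3}S^1\to*)\times1_{S^3}$. Put
$$x=\big(\tau(s's)-\tau(s')\tau(s)\big)\,i\in\pi_3\mathbb S[S^3].$$
As in D(1), $qx=-3$. Taking $t=r$ in (11) gives $rx=0$, so $x=-3i$. Now (11) gives $3\tau(t)i=0$ for every span $t:S^3\rightsquigarrow*$.

Let $V$ be the local system on $S^3$ with fibre $\mathbb S$ and monodromy $\eta^2$. By Lemma 3.1, choose $t$ with $\Lambda(t)=\operatorname{Tr}(V)$. Then $\tau(t)=\operatorname{Tr}(V)c$ is adjoint to
$$S^3\to BGL_1(\mathbb S)\to\Omega^\infty K(\mathbb S)\to\Omega^\infty\mathrm{THH}(\mathbb S)=\Omega^\infty\mathbb S.$$
For $k\geq3$, the induced map $\pi_{k-1}\mathbb S=\pi_kBGL_1(\mathbb S)\to\pi_k\mathbb S$ is multiplication by $\eta$ [BW], [S]. Hence $3\tau(t)i=\eta^3\ne0$, a contradiction. ∎

Finally, we show that Theorem A(2) needs a hypothesis on $\pi_1$. Higman's group $G$ [H] is infinite, has no nontrivial finite quotient, and has a presentation with four generators and four relations. Its presentation complex is therefore finite and acyclic.

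**Proposition 7.1.** *Let $C$ be this presentation complex. For every detector $b$ on $C$, the map $b^\Lambda$ factors through $\mathbb S[LC]\to\mathbb S$. So the conclusion of Theorem A(2) fails for $C$, already with $m=0$ and $s=\mathrm{id}$.*

*Proof.* Let $b:C\times M\rightsquigarrow X$. Let $\mathcal P$ be the space of pairs consisting of a finite spectrum $V$ and a map $V\to V\otimes\mathbb S[X]$. By (3) and (T4), $e\Lambda(b)$ factors through the map of free loop spaces induced by a map $C\times M\to\mathcal P$.

Each fundamental group of $\mathcal P$ maps to some $\pi_0\operatorname{Aut}(V)$ with abelian kernel. The group $\pi_0\operatorname{Aut}(V)$ is residually finite, since it is the unit group of a ring that is finitely generated as an abelian group. As $G$ is perfect and has no nontrivial finite quotient, every homomorphism $G\to\pi_1\mathcal P$ is trivial.

The projection $C\times M\to M$ is acyclic, with kernel $G$ on fundamental groups. By the universal property of the plus construction, $C\times M\to\mathcal P$ factors through $M$. This proves the first assertion. The second follows because $\pi_0\mathbb S[LC]$ has rank greater than one. ∎

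We do not determine whether the hypotheses on fundamental groups can be removed from Theorems B(2) and C.
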